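\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\AF{\mathcal{AF}}
\newcommand\AFfin{\mathcal{AF}_{\mathrm{fin}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf
Particle densities of the CAR in the continuum and Pfaffian point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent
Consider a representation of the canonical anticommutation relations (CAR) over $L^2(X,\sigma)$ and its formal particle density $\rho(x)=A^+(x)A^-(x)$. For gauge-invariant quasi-free representations and their particle-hole transforms, the joint spectral measure of $\rho$ is known to be a determinantal point process, under a local trace condition. We treat all quasi-free states. We prove that $\rho$ exists if and only if the one-particle operator of the state is locally trace-class. The joint spectral measure is then a tail-trivial Pfaffian point process with an explicit kernel. This solves a problem of Koshida. We also classify all representations of the CAR in a separable Hilbert space, quasi-free or not, in which the particle density of every pre-compact Borel set can be defined after a renormalization. A factor representation has this property if and only if it becomes locally Fock when creation and annihilation operators are exchanged on a suitable subset of $X$. For a general representation, the same criterion applies to the components of its decomposition over the even centre. Thus the particle-hole transformation is the only possible renormalization of the particle density.
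}\vspace{2mm}

\section{Introduction}

Let $X$ be a locally compact Polish space with a Radon measure $\sigma$, and let $\Gamma_X$ be the set of locally finite subsets of $X$. A probability measure $\mu$ on $\Gamma_X$ is a {\it Pfaffian point process} if its correlation functions have the form
\begin{equation}\label{pf}
k^{(n)}(x_1,\dots,x_n)=\Pf\big[\mathbb K(x_i,x_j)\big]_{i,j=1}^n,\quad n\in\mathbb N,
\end{equation}
for a $2\times2$ matrix kernel with $\mathbb K(y,x)^{\mathrm T}=-\mathbb K(x,y)$. When the diagonal entries of $\mathbb K$ vanish, the Pfaffian reduces to a determinant and $\mu$ is {\it determinantal}.

A {\it representation $A$ of the CAR} over $\mathcal H:=L^2(X,\sigma)$ consists of bounded operators $A^+(\varphi)$, linear in $\varphi\in\mathcal H$, and $A^-(\varphi):=A^+(\varphi)^*$, acting in a separable Hilbert space $\mathcal F\ne\{0\}$, such that
\[
\{A^+(\varphi),A^+(\psi)\}=0,\qquad \{A^-(\varphi),A^+(\psi)\}=(\psi,\varphi).
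\]
For a pre-compact Borel set $\Delta$, the {\it particle density} is the formal integral $\int_\Delta A^+(x)A^-(x)\,\sigma(dx)$. In terms of an orthonormal basis $(e_i)$ of $L^2(\Delta,\sigma)$, it reads
\begin{equation}\label{rho}
\rho(\Delta)=\sum_iA^+(e_i)A^-(e_i).
\end{equation}
We call $A$ {\it locally Fock} if, for each $\Delta$, this series converges on a dense set of vectors. Given a unit vector $\Omega$ and the state $\tau=(\cdot\,\Omega,\Omega)$, the {\it joint spectral measure} of the particle density is the point process under which the numbers $\gamma(\Delta):=|\gamma\cap\Delta|$ have the same joint distribution as the operators $\rho(\Delta)$ have in the state $\tau$.

Suppose that $\tau$ is quasi-free, and define its {\it one-particle operator} $K$ by
\begin{equation}\label{K}
(K\varphi,\psi)=\tau\big(A^+(\varphi)A^-(\psi)\big).
\end{equation}
For gauge-invariant $\tau$ with locally trace-class $K$, Lytvynov and Mei \cite{L,LM} constructed $\rho$ and identified its joint spectral measure as the determinantal process with correlation operator $K$.

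For a Borel set $Y\subset X$, the {\it particle-hole transform} of $A$ is the representation $A_Y$ given by
\begin{equation}\label{ph}
A_Y^+(\varphi):=A^+(\chi_{X\setminus Y}\varphi)+A^-(\chi_Y\overline\varphi).
\end{equation}
Alshehri and Lytvynov \cite[Theorem~5.2]{AL} considered $A_Y$ for a gauge-invariant quasi-free $A$ satisfying
\begin{equation}\label{split}
\text{$K$ is locally trace-class on $X\setminus Y$, and $1-K$ is locally trace-class on $Y$.}
\end{equation}
They showed that the particle density of $A_Y$ yields a determinantal process with a $J$-Hermitian kernel. See \cite{Lrev} for a survey of these results.

On a countable space, Koshida \cite{Koshida} associated a Pfaffian point process with every quasi-free state; see also \cite{BFF} for finite spaces. He raised the problem of doing the same in the continuum, where the existence of $\rho(\Delta)$ is not guaranteed. This problem is left open in \cite{AL}.

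A second question is what happens when \eqref{rho} diverges. One may then try to subtract an infinite constant, as in normal ordering \cite{Lundberg}. We use a definition that does not refer to a particular procedure. Let $\mathcal M_0$ be the von Neumann algebra generated by the products of an even number of operators $A^\pm(\varphi)$. A {\it renormalized particle density} is a family of self-adjoint operators $R(\Delta)$, indexed by the pre-compact Borel sets, such that
\begin{equation}\label{ren}
e^{itR(\Delta)}\in\mathcal M_0,\qquad e^{itR(\Delta)}A^+(\varphi)e^{-itR(\Delta)}=A^+(e^{it\chi_\Delta}\varphi),\quad t\in\R,\ \varphi\in\mathcal H.
\end{equation}
Any strong resolvent limit of partial sums of \eqref{rho}, shifted by real constants, satisfies \eqref{ren}. We assume no commutativity, additivity or continuity in $\Delta$.

Let $\mathcal Z$, the {\it even centre}, consist of the elements of $\mathcal M_0$ that commute with all $A^\pm(\varphi)$. We call $A$ a {\it graded factor representation} if $\mathcal Z=\mathbb C1$. All factor representations and all quasi-free representations are of this kind. We answer both questions as follows.\vspace{2mm}

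\noindent{\bf Main result.} {\it {\rm(A)} Let $\tau$ be any quasi-free state, realized by the vacuum of a Fock space. The representation is locally Fock if and only if $K$ is locally trace-class. In this case the operators $\rho(\Delta)$ are essentially self-adjoint on the finite-particle vectors, and their spectral projections commute. Their joint spectral measure is the Pfaffian point process with kernel
\begin{equation}\label{kernel}
\mathbb K(x,y)=\begin{bmatrix}-\overline{Q(x,y)}&K(y,x)\\-K(x,y)&Q(x,y)\end{bmatrix},
\end{equation}
where $Q(x,y)$ is the kernel of the form $\tau(A^-(\varphi)A^-(\psi))$. This process has a trivial tail $\sigma$-algebra.

{\rm(B)} A graded factor representation $A$ has a renormalized particle density if and only if $A_Y$ is locally Fock for some Borel set $Y$. In this case
\begin{equation}\label{R}
R(\Delta)=\rho_Y(\Delta\setminus Y)-\rho_Y(\Delta\cap Y)+c(\Delta),
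\end{equation}
where $\rho_Y$ is the particle density of $A_Y$ and $c(\Delta)\in\R$. For quasi-free $A$, the criterion is that \eqref{split} holds for some $Y$. An arbitrary representation has a renormalized particle density if and only if almost every component of its decomposition over $\mathcal Z$ has one.}\vspace{2mm}

Part (A) needs no assumption on $Q$. It contains the theorem of \cite{AL} (Remark~\ref{recover}) and also covers, for example, translation-invariant BCS states (Remark~\ref{bcs}). Part (B) shows that the splitting of $X$ and condition \eqref{split}, which are hypotheses in \cite{AL}, follow from the mere existence of a density. One might also hope that every Pfaffian process arises as in (A). This is false (Proposition~\ref{sine}).

Our construction of $\rho$ differs from the one in \cite{LM,AL}, which passes through correlation measures of Hermitian operators. We use the number operator criterion of Dell'Antonio, Doplicher and Ruelle \cite{DDR}, and read the point process off the local Fock structure, as Fichtner and Freudenberg \cite{FF} did for bosons. Tail triviality is known for determinantal processes with Hermitian kernels \cite{OO,BQS,Lyons}. Our proof, which includes the $J$-Hermitian case, uses the idea of observables at infinity from \cite{LR}. The proof of (B) is guided by Solecki's description \cite{Solecki} of unitary representations of the group of measurable circle-valued functions through finitely many charged points, although we do not apply his theorem. A related question about charge operators of the Dirac field is studied in \cite{CT}.

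Section~\ref{prelim} collects the background. In Section~\ref{constr} we construct the particle density, and in Section~\ref{spectral} we compute its joint spectral measure, which proves (A). In Section~\ref{renorm} we state (B) as Theorem~\ref{thmB} and begin its proof. The necessity of the particle-hole structure is proved in Section~\ref{proofB}.

\section{Preliminaries}\label{prelim}

\subsection{Point processes}

The measure $\sigma$ may have atoms. We write $\mathcal B_0(X)$ for the pre-compact Borel sets, $L^2(\Delta)$ for $L^2(\Delta,\sigma)\subset\mathcal H$, and $P_\Delta$ for the projection onto this subspace. Scalar products are linear in the first argument, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A positive operator $K$ is {\it locally trace-class on} $Y$ if $K_\Delta:=P_\Delta KP_\Delta$ has finite trace for all $\Delta\in\mathcal B_0(X)$ with $\Delta\subset Y$.

We fix a partition of $X$ into sets $\Lambda_1,\Lambda_2,\ldots\in\mathcal B_0(X)$ such that each pre-compact set meets only finitely many of them. Splitting each set in two, we may assume that every $\Lambda_j$ either consists of atoms or contains none.

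The space $\Gamma_X$ carries the $\sigma$-algebra generated by the functions $\gamma(\Delta)$, $\Delta\in\mathcal B_0(X)$. It is the product of the standard Borel spaces $\Gamma_{\Lambda_j}$, where $\Gamma_\Lambda$ is the set of finite subsets of $\Lambda$. The {\it correlation functions} of a point process $\mu$ are defined, up to null sets, by
\[
\int_{\Gamma_X}\ \sum_{x_1,\dots,x_n\in\gamma\text{ distinct}}f(x_1,\dots,x_n)\,\mu(d\gamma)=\int_{X^n}fk^{(n)}\,d\sigma^{\otimes n},\qquad f\ge0.
\]
A {\it tail event} is an event that, for every $\Lambda\in\mathcal B_0(X)$, depends only on $\gamma\setminus\Lambda$.

\subsection{Representations of the CAR}\label{reps}

The CAR imply $\|A^\pm(\varphi)\|=\|\varphi\|$. Let $\mathcal M$, $\mathcal M_0$ and $\mathcal M_1$ be the weak closures of the spaces of all, even and odd polynomials in the $A^\pm(\varphi)$, respectively. Then $\mathcal Z=\mathcal M_0\cap\mathcal M'$. These objects do not change under a particle-hole transformation.

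We use the following facts from reduction theory, see \cite[Section~IV.8]{Takesaki}. There are a standard probability space $(\Theta,\nu)$ and a decomposition
\begin{equation}\label{dec}
\mathcal F=\int_\Theta^\oplus\mathcal F^z\,\nu(dz),\qquad A=\int_\Theta^\oplus A^z\,\nu(dz),
\end{equation}
in which $\mathcal Z$ is the algebra of diagonal operators. Since $\mathcal Z\subset\mathcal M_0\subset\mathcal M$, the algebras $\mathcal M_0$ and $\mathcal M$ are the direct integrals of the corresponding algebras of the $A^z$. Commutants and intersections are computed fibrewise. Hence, after removing a null set, every $A^z$ is a graded factor representation. When working with \eqref{dec}, we fix a vector $\Omega=(\Omega_z)$ with $\|\Omega_z\|=1$ for all $z$.

\subsection{Quasi-free representations}

Let $\AF(\mathcal G)=\bigoplus_{l\ge0}\mathcal G^{\wedge l}$ be the antisymmetric Fock space over a separable Hilbert space $\mathcal G$, with vacuum $\Omega$. Let $\AFfin(\mathcal G)$ be the subspace of vectors with finitely many non-zero components. The creation operator acts on $f\in\mathcal G^{\wedge l}$ by $a^+(g)f=\sqrt{l+1}\,\mathcal A_{l+1}(g\otimes f)$, where $\mathcal A_{l+1}$ is the antisymmetrizing projection, and $a^-(g):=a^+(g)^*$. We write $d\Gamma$ for the differential second quantization.

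By a {\it quasi-free representation} we mean a representation of the CAR of the form
\begin{equation}\label{UV}
A^+(\varphi)=a^+(U\varphi)+a^-(V\varphi),
\end{equation}
where $U:\mathcal H\to\mathcal G$ is linear and $V:\mathcal H\to\mathcal G$ is antilinear. The CAR give $\|U\varphi\|^2+\|V\varphi\|^2=\|\varphi\|^2$, so $U$ and $V$ are contractions. The vacuum state $\tau$ vanishes on odd monomials and obeys Wick's formula: if each $b_p$ is one of the operators $A^\pm(\varphi)$, then $\tau(b_1\dotsm b_{2n})$ is the Pfaffian of the antisymmetric matrix with entries $\tau(b_pb_q)$ for $p<q$. A state with these two properties is called {\it quasi-free}, and by \cite{Araki} every quasi-free state is the vacuum state of some representation \eqref{UV}.

The class \eqref{UV} contains the Araki--Wyss representations \cite{AW} used in \cite{LM,AL}, and it is closed under \eqref{ph}. We have
\begin{equation}\label{two}
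(K\varphi,\psi)=(V\psi,V\varphi),\qquad \tau\big(A^-(\varphi)A^-(\psi)\big)=(U^*V\psi,\varphi).
\end{equation}
By Bessel's inequality, every orthonormal system $(e_i)$ therefore satisfies
\begin{equation}\label{Qbound}
\sum_{i,j}\big|\tau\big(A^-(e_i)A^-(e_j)\big)\big|^2\le\sum_j\|Ve_j\|^2=\sum_j(Ke_j,e_j).
\end{equation}

\begin{lemma}\label{factor}
A quasi-free representation is a graded factor representation.
\end{lemma}

\begin{proof}
The operators $b(g):=a^+(g)+a^-(g)$, $g\in\mathcal G$, act irreducibly, and $\{b(g),b(h)\}=2\operatorname{Re}(g,h)$. The algebra $\mathcal M$ is generated by the $b(g)$ with $g$ in the closure $\mathcal G_0$ of the real subspace $\{U\varphi+V\varphi\mid\varphi\in\mathcal H\}$. If $h$ is orthogonal to $\mathcal G_0$ with respect to $\operatorname{Re}(\cdot,\cdot)$, then $b(h)$ commutes with $\mathcal M_0$. So an element of $\mathcal Z$ commutes with $b(g)$ for all $g\in\mathcal G$, and is a scalar.
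\end{proof}

\begin{remark}
Nothing changes if we pass to the GNS representation of $\tau$, that is, restrict $\mathcal M$ to the closure of $\mathcal M\Omega$. The kernel of this restriction is given by a central projection. This projection commutes with the parity operator of $\AF(\mathcal G)$, so it lies in $\mathcal Z$ and must vanish.
\end{remark}

\section{Construction of the particle density}\label{constr}

We start with an arbitrary representation $A$. Let $\Delta\in\mathcal B_0(X)$, let $(e_i)$ be an orthonormal basis of $L^2(\Delta)$, and put
\[
n_i:=A^+(e_i)A^-(e_i),\qquad N_m:=\sum_{i\le m}n_i.
\]
The $n_i$ are commuting projections in $\mathcal M_0$, and $N_m$ depends only on the projection $\Pi_m$ onto the span of $e_1,\dots,e_m$. Let $Z_\Delta\in\mathcal M_0$ be the joint spectral projection of the $n_i$ for the event $\sum_in_i<\infty$. In terms of strong limits,
\begin{equation}\label{Z}
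Z_\Delta=\lim_{t\downarrow0}\lim_{m\to\infty}(1-t)^{N_m}.
\end{equation}
Let $\mathcal V_\Delta$ be the common kernel of the operators $A^-(\varphi)$, $\varphi\in L^2(\Delta)$. The next lemma is a form of the criterion of \cite{DDR}.

\begin{lemma}\label{ddr}
Let $\Omega_0$ be the vacuum of $\AF(L^2(\Delta))$. The formula
\[
W_\Delta\big(a^+(\varphi_1)\dotsm a^+(\varphi_l)\Omega_0\otimes g\big):=A^+(\varphi_1)\dotsm A^+(\varphi_l)g
\]
defines an isometry of $\AF(L^2(\Delta))\otimes\mathcal V_\Delta$ onto $Z_\Delta\mathcal F$. It intertwines $a^\pm(\varphi)\otimes1$ with $A^\pm(\varphi)$ for $\varphi\in L^2(\Delta)$. The projection $Z_\Delta$ does not depend on the basis and belongs to $\mathcal Z$.
\end{lemma}

\begin{proof}
The isometry and intertwining properties follow by moving annihilation operators to the right with the CAR. For a finite set $I=\{i_1<\dots<i_l\}$, put
\[
E_I:=\prod_{i\in I}n_i\prod_{i\notin I}(1-n_i),\qquad w_I:=A^+(e_{i_1})\dotsm A^+(e_{i_l}).
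\]
Then $E_\varnothing$ projects onto $\mathcal V_\Delta$, $w_IE_\varnothing w_I^*=E_I$, and $\sum_IE_I=Z_\Delta$. Hence the range of $W_\Delta$ is $Z_\Delta\mathcal F$. This range is invariant under $A^\pm(\varphi)$ for $\varphi\in L^2(\Delta)$. For $\varphi\perp L^2(\Delta)$, the operators $A^\pm(\varphi)$ commute with each $n_i$. Thus $Z_\Delta\in\mathcal Z$.
\end{proof}

\begin{definition}
We say that $A$ is {\it Fock over $\Delta$} if $Z_\Delta=1$. In that case, $\rho(\Delta):=\sum_in_i$ is the self-adjoint operator given by the joint functional calculus of the $n_i$.
\end{definition}

The vectors on which \eqref{rho} converges form a dense subspace of $Z_\Delta\mathcal F$. So $A$ is locally Fock precisely when it is Fock over every $\Delta\in\mathcal B_0(X)$. We record three facts.

\begin{itemize}
\item[(F1)] $A$ is Fock over $\Delta\cup\Delta'$ if and only if it is Fock over both $\Delta$ and $\Delta'$. It is Fock over every finite set.
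\item[(F2)] For a graded factor representation, $Z_\Delta=1$ if $\mathcal V_\Delta\ne\{0\}$, and $Z_\Delta=0$ otherwise.
\item[(F3)] If $A_Y$ and $A_{Y'}$ are both Fock over $\Delta$, then $L^2(\Delta\cap(Y\triangle Y'))$ is finite-dimensional.
\end{itemize}

For (F1), use a basis adapted to $\Delta\setminus\Delta'$, $\Delta\cap\Delta'$ and $\Delta'\setminus\Delta$. Fact (F2) follows from Lemma~\ref{ddr}. For (F3), take a real-valued orthonormal basis of the space in question. If $n_i$ are the associated projections for $A_Y$, then those for $A_{Y'}$ are $1-n_i$. Both $\sum n_i$ and $\sum(1-n_i)$ can be finite only if the basis is finite.

\begin{proposition}\label{pvm}
Let $A$ be locally Fock. The operators $\rho(\Delta)$ do not depend on the bases and satisfy \eqref{ren}. There is a unique projection-valued measure $E$ on $\Gamma_X$ such that
\[
\rho(\Delta)=\int_{\Gamma_X}\gamma(\Delta)\,E(d\gamma),\quad\Delta\in\mathcal B_0(X).
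\]
For each tail event $B$, we have $E(B)\in\mathcal Z$.
\end{proposition}

\begin{proof}
The unitaries $e^{itN_m}\in\mathcal M_0$ converge strongly to $e^{it\rho(\Delta)}$, and $e^{itN_m}A^+(\varphi)e^{-itN_m}=A^+(e^{it\Pi_m}\varphi)$. This gives \eqref{ren}.

Fix $\Lambda\in\mathcal B_0(X)$. Through $W_\Lambda$, a vector $f\in\mathcal F$ is a sequence of antisymmetric functions $f^{(l)}\in L^2(\Lambda^l;\mathcal V_\Lambda)$, and
\begin{equation}\label{ann}
\big(A^-(\varphi)f\big)^{(l-1)}=\sqrt l\int_\Lambda\overline{\varphi(x)}\,f^{(l)}(x,\cdot)\,\sigma(dx),\quad\varphi\in L^2(\Lambda).
\end{equation}
For $\Delta\subset\Lambda$, we have $N_m=d\Gamma(\Pi_m)\otimes1$, which converges strongly on each component to $d\Gamma(P_\Delta)\otimes1$. Thus $\rho(\Delta)$ multiplies $f^{(l)}$ by $\chi_\Delta(x_1)+\dots+\chi_\Delta(x_l)$, whatever the basis.

For a measurable $B\subset\Gamma_\Lambda$, let $E_\Lambda(B)$ multiply $f^{(l)}$ by $\chi_B(\{x_1,\dots,x_l\})$. Antisymmetric functions vanish when two arguments coincide. Hence $\rho(\Delta)=\int\gamma(\Delta)\,E_\Lambda(d\gamma)$ for all $\Delta\subset\Lambda$. This property determines $E_\Lambda$, because the functions $\gamma(\Delta)$ generate the $\sigma$-algebra. The measures $E_\Lambda$ are therefore consistent, and Kolmogorov's extension theorem gives a unique $E$.

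Let $B$ be a tail event and $\Lambda\in\mathcal B_0(X)$. Then $E(B)$ lies in the von Neumann algebra generated by the $e^{it\rho(\Delta)}$ with $\Delta\cap\Lambda=\varnothing$. By \eqref{ren}, it belongs to $\mathcal M_0$ and commutes with $A^\pm(\varphi)$ for $\varphi\in L^2(\Lambda)$. As $\Lambda$ is arbitrary, $E(B)\in\mathcal Z$.
\end{proof}

We now turn to quasi-free representations.

\begin{proposition}\label{trace}
A quasi-free representation is Fock over $\Delta$ if and only if $\Tr K_\Delta<\infty$. If $\Tr K_\Delta=\infty$, then \eqref{rho} diverges on every non-zero vector.
\end{proposition}

\begin{proof}
The numbers $\kappa_m:=\tau(N_m)$ increase to $\Tr K_\Delta$. If they are bounded, then $Z_\Delta\Omega=\Omega$, so $Z_\Delta=1$ by Lemmas~\ref{factor} and~\ref{ddr}.

Suppose that $\kappa_m\to\infty$. For $i\ne j$, Wick's formula gives
\[
\tau(n_in_j)=\tau(n_i)\tau(n_j)-\big|\tau(A^+(e_i)A^-(e_j))\big|^2+\big|\tau(A^-(e_i)A^-(e_j))\big|^2.
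\]
By \eqref{Qbound}, $\tau(N_m^2)-\kappa_m^2\le2\kappa_m$. By Chebyshev's inequality, the event $N_m\le\kappa_m/2$ has probability at most $8/\kappa_m$ in the state $\tau$. Hence $Z_\Delta\Omega=0$, and so $Z_\Delta=0$.
\end{proof}

\begin{proposition}\label{core}
Let $A$ be quasi-free and $\kappa:=\Tr K_\Delta<\infty$. Then $\AFfin(\mathcal G)$ is an invariant core for $\rho(\Delta)$. There is $t_0>0$ such that $\sum_rt_0^r\|\rho(\Delta)^rf\|/r!<\infty$ for all $f\in\AFfin(\mathcal G)$.
\end{proposition}

\begin{proof}
For $h\in\mathcal G^{\otimes2}$ and $f\in\mathcal G^{\wedge l}$, put $a^+(h)f:=\sqrt{(l+1)(l+2)}\,\mathcal A_{l+2}(h\otimes f)$, and let $a^-(h)$ be the adjoint of $a^+(h)$ on $\AFfin(\mathcal G)$. By \eqref{UV},
\[
N_m=a^+(h_m)+a^-(h_m)+d\Gamma(B_m)+\kappa_m,
\]
where
\[
h_m=(U\otimes1)\sum_{i\le m}e_i\otimes Ve_i,\qquad B_m=\sum_{i\le m}\big[(\cdot,Ue_i)Ue_i-(\cdot,Ve_i)Ve_i\big].
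\]
Since $\sum_i\|Ve_i\|^2=\kappa$, the tensors $h_m$ converge to some $h$ with $\|h\|\le\sqrt\kappa$. The operators $B_m$ are differences of two increasing sequences of positive contractions, so they converge strongly to a contraction $B$. Thus $N_mf$ converges for each $f\in\AFfin(\mathcal G)$. Such an $f$ therefore lies in the domain of $\rho(\Delta)$, and
\begin{equation}\label{explicit}
\rho(\Delta)f=\big(a^+(h)+a^-(h)+d\Gamma(B)+\kappa\big)f.
\end{equation}
If $f$ has at most $l$ particles, then $\rho(\Delta)f$ has at most $l+2$, and $\|\rho(\Delta)f\|\le c(l+2)\|f\|$ with $c=(1+\sqrt\kappa)^2$. Hence
\[
\|\rho(\Delta)^rf\|\le c^r(l+2)(l+4)\dotsm(l+2r)\|f\|,
\]
and any $t_0<1/(2c)$ will do. The core property follows from Nelson's theorem on analytic vectors.
\end{proof}

\section{The joint spectral measure for a quasi-free state}\label{spectral}

Let $A$ be a quasi-free representation with $K$ locally trace-class on $X$. We first specify the kernels in \eqref{kernel}. By \eqref{two}, the linear map $\varphi\mapsto V\overline\varphi$ is Hilbert--Schmidt on each $L^2(\Lambda)$, $\Lambda\in\mathcal B_0(X)$. So there is a locally square integrable function $v:X\to\mathcal G$ with $V\varphi=\int\overline\varphi\,v\,d\sigma$ for compactly supported $\varphi$. We set
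\[
K(x,y):=(v(x),v(y)).
\]
This is an integral kernel of $K$, and its diagonal satisfies $\int_\Delta K(x,x)\,\sigma(dx)=\Tr K_\Delta$. By \eqref{Qbound}, there is a locally square integrable function $Q$ on $X^2$ such that, for compactly supported $\varphi,\psi$,
\[
\tau\big(A^-(\varphi)A^-(\psi)\big)=\int_{X^2}Q(x,y)\overline{\varphi(x)}\,\overline{\psi(y)}\,\sigma(dx)\sigma(dy).
\]
By the CAR, we may take $Q(y,x)=-Q(x,y)$.

\begin{theorem}\label{thmA}
Let $E$ be as in Proposition~\ref{pvm}, and let $\mu:=(E(\cdot)\Omega,\Omega)$.

{\rm(i)} $\mu$ is the unique point process with correlation functions \eqref{pf}, where $\mathbb K$ is given by \eqref{kernel}.

{\rm(ii)} Let $\mathfrak F$ be the closed span of $\Omega$ and the vectors $\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega$. There is a unitary operator $\mathfrak F\to L^2(\Gamma_X,\mu)$ that sends $\Omega$ to $1$ and $\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega$ to $\gamma(\Delta_1)\dotsm\gamma(\Delta_n)$. In particular,
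\[
\tau\big(\rho(\Delta_1)\dotsm\rho(\Delta_n)\big)=\int_{\Gamma_X}\gamma(\Delta_1)\dotsm\gamma(\Delta_n)\,\mu(d\gamma).
\]

{\rm(iii)} Every tail event has $\mu$-measure $0$ or $1$.
\end{theorem}

\begin{proof}
Statement (iii) follows from Proposition~\ref{pvm} and Lemma~\ref{factor}.

The map $F\mapsto\big(\int F\,dE\big)\Omega$ is an isometry of $L^2(\Gamma_X,\mu)$ onto the smallest closed subspace that contains $\Omega$ and is invariant under all $e^{it\rho(\Delta)}$. It sends $\gamma(\Delta_1)\dotsm\gamma(\Delta_n)$ to $\rho(\Delta_1)\dotsm\rho(\Delta_n)\Omega$, so its range contains $\mathfrak F$. By Proposition~\ref{core}, $\mathfrak F$ is invariant under $e^{it\rho(\Delta)}$ for small $|t|$, hence for all $t$. This proves (ii).

The same proposition shows that each $\gamma(\Delta)$ has a finite exponential moment. So $\mu$ is determined by its moments, and hence by its correlation functions. It remains to compute these. Fix $\Lambda\in\mathcal B_0(X)$, an orthonormal basis $(e_i)$ of $L^2(\Lambda)$, and $n\in\mathbb N$.\vspace{2mm}

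{\it Step 1.} For $x\in\Lambda$, define bounded operators
\[
A_m^-(x):=\sum_{i\le m}e_i(x)A^-(e_i),\qquad A_m^+(x):=A_m^-(x)^*.
\]
Put $v_m(x):=A_m^-(x)\Omega\in\mathcal G$, $K_m(x,y):=(v_m(x),v_m(y))$ and $Q_m(x,y):=\tau(A_m^-(x)A_m^-(y))$. Let $\mathbb K_m$ be formed from $K_m$ and $Q_m$ as in \eqref{kernel}, and let
\[
w_m(x_1,\dots,x_n):=A_m^-(x_n)\dotsm A_m^-(x_1)\Omega.
\]
We apply Wick's formula to $A_m^+(x_1)\dotsm A_m^+(x_n)A_m^-(x_n)\dotsm A_m^-(x_1)$. In the resulting Pfaffian, we reorder the rows and columns as $1^+,1^-,\dots,n^+,n^-$. This permutation is even, so
\begin{equation}\label{wick}
\|w_m(x_1,\dots,x_n)\|^2=\Pf\big[\mathbb K_m(x_i,x_j)\big]_{i,j=1}^n.
\end{equation}

{\it Step 2.} We claim that the right-hand side of \eqref{wick} converges in $L^1(\Lambda^n)$ to $\Pf[\mathbb K(x_i,x_j)]$. The functions $v_m$ and $Q_m$ are partial sums of the orthogonal expansions of $v$ and $Q$. Hence $K_m\to K$ and $Q_m\to Q$ in $L^2(\Lambda^2)$, and $K_m(x,x)\to K(x,x)$ in $L^1(\Lambda)$.

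Each term of the Pfaffian comes from a pairing of the indices $i^\pm$. Identifying $i^+$ with $i^-$ turns the pairing into a union of disjoint cycles on $\{1,\dots,n\}$, and the term factorizes accordingly. A cycle of length one contributes $K_m(x_i,x_i)$. A cycle of length $r\ge2$ contributes a product $g_1(y_1,y_2)\dotsm g_r(y_r,y_1)$, where each $g_j$ is, up to sign, an entry of $\mathbb K_m$. We have
\[
\int_{\Lambda^r}|g_1(y_1,y_2)\dotsm g_r(y_r,y_1)|\,d\sigma^{\otimes r}\le\prod_{j=1}^r\|g_j\|_{L^2(\Lambda^2)},
\]
because the integral is the trace of the product of the Hilbert--Schmidt operators with kernels $|g_j|$. The claim follows by multilinearity.\vspace{2mm}

{\it Step 3.} Write $\Omega=(\Omega^{(l)})_{l\ge0}$ in the realization \eqref{ann}. By the definition of $E_\Lambda$, the process $\mu$ has, for $x\in\Lambda^n$, the correlation function
\[
k^{(n)}(x)=\sum_{l\ge n}\|w^{(l)}(x)\|^2,\qquad w^{(l)}(x):=\sqrt{\frac{l!}{(l-n)!}}\;\Omega^{(l)}(x,\cdot)\in L^2(\Lambda^{l-n};\mathcal V_\Lambda).
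\]
By \eqref{ann}, the components of $w_m$ are the functions $\Pi_m^{\otimes n}w^{(l)}$, where $\Pi_m^{\otimes n}$ acts on the variable $x$. Therefore $\int_{\Lambda^n}\|w_m\|^2$ increases to $\int_{\Lambda^n}k^{(n)}$, which is finite by Step~2. It follows that $w:=(w^{(l)})_{l\ge n}$ lies in $L^2(\Lambda^n;\mathcal F)$ and that $w_m\to w$ in this space. Hence $\|w_m\|^2\to k^{(n)}$ in $L^1(\Lambda^n)$. Together with \eqref{wick} and Step~2, this proves (i).
\end{proof}

\begin{remark}\label{recover}
Let us recover the theorem of \cite{AL}. Let $X=X_1\sqcup X_2$, write $P_i:=P_{X_i}$, and let $A$ be the particle-hole transform on $X_2$ of the Araki--Wyss representation with one-particle operator $K_0$. The operator $K$ of $A$ is locally trace-class exactly when $K_0$ satisfies \eqref{split} with $Y=X_2$. Formula \eqref{explicit} then gives the density constructed in \cite[Section~3]{AL}.

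Put $L:=K_0-P_2$. We have $K(x,y)=L(x,y)$ on $X_1^2$, $K(x,y)=-L(y,x)$ on $X_2^2$, and $Q(x,y)=-Q(y,x)=L(y,x)$ for $(x,y)\in X_2\times X_1$. Both kernels vanish elsewhere. In \eqref{pf}, interchange the two rows and the two columns belonging to each $x_i\in X_2$. The $(i,j)$ block becomes
$\big[\begin{smallmatrix}0&L(x_j,x_i)\\-L(x_i,x_j)&0\end{smallmatrix}\big]$. If $r$ of the points lie in $X_2$, this gives
\[
k^{(n)}=(-1)^r\det[L(x_i,x_j)]=\det[\widehat K_0(x_i,x_j)],
\]
where $\widehat K_0:=L(P_1-P_2)=K_0P_1+(1-K_0)P_2$. This is the $J$-Hermitian determinantal process of \cite{AL}. By Theorem~\ref{thmA}~(iii), it is tail trivial.
\end{remark}

\begin{remark}\label{bcs}
Let $X=\R^d$ with Lebesgue measure, and let $\mathcal G=\mathcal H$. Take a real even function $\alpha$ and an odd function $\beta$ with $\alpha^2+|\beta|^2=1$. Then $U\varphi=\alpha(-i\nabla)\varphi$ and $V\varphi=\beta(-i\nabla)\overline\varphi$ define a BCS state. Here $K$ and $Q$ are the convolution kernels with symbols $|\beta|^2$ and $\alpha\beta$. The particle density exists if and only if $\beta\in L^2(\R^d)$, and we then obtain a stationary Pfaffian process. If $\alpha\beta$ is non-zero and compactly supported, then $Q\ne0$ almost everywhere by analyticity. Such a state is not of the type in Remark~\ref{recover}.
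\end{remark}

The bulk limit of the Gaussian symplectic ensemble is a Pfaffian process on $\R$ with $k^{(1)}=1$ and
\[
k^{(2)}(x,y)=1-s(r)^2+s'(r)\int_0^rs(t)\,dt,\qquad r=x-y,\quad s(r)=\frac{\sin2\pi r}{2\pi r},
\]
see \cite{Mehta}. In particular, $k^{(2)}(x,y)\le c|x-y|^4$ for some constant $c$.

\begin{proposition}\label{sine}
This process is not the joint spectral measure of the particle density of any quasi-free state over $L^2(\R,dx)$.
\end{proposition}

\begin{proof}
Suppose that it is. Proposition~\ref{trace} and Theorem~\ref{thmA} give $\|v(x)\|=1$ and $k^{(2)}=1-|K|^2+|Q|^2$ almost everywhere. The projections $p(x)$ onto $\mathbb Cv(x)$ then satisfy
\[
\|p(x)-p(y)\|_2^2=2\big(1-|K(x,y)|^2\big)\le2c|x-y|^4\quad\text{a.e.}
\]
Every mollification of $p$ has zero derivative, so $p$ is a.e.\ constant and $|K(x,y)|=1$ a.e. For $\Delta=[0,2]$ we get $\Tr K_\Delta^2=4>2=\Tr K_\Delta$, which contradicts $0\le K\le1$.
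\end{proof}

\section{Renormalized particle densities}\label{renorm}

We return to an arbitrary representation $A$ and its decomposition \eqref{dec}.

\begin{theorem}\label{thmB}
The following statements are equivalent.

{\rm(a)} $A$ has a renormalized particle density.

{\rm(b)} For each $\Delta\in\mathcal B_0(X)$, there is a unitary $u_\Delta\in\mathcal M_0$ such that
\begin{equation}\label{sign}
u_\Delta A^+(\varphi)u_\Delta^*=A^+\big((1-2\chi_\Delta)\varphi\big),\quad\varphi\in\mathcal H.
\end{equation}

{\rm(c)} For $\nu$-a.a.\ $z$, there is a Borel set $Y_z\subset X$ such that $A^z_{Y_z}$ is locally Fock.

If $A$ is a graded factor representation, then {\rm(c)} says that $A_Y$ is locally Fock for a single set $Y$. This set is unique up to a null set and a locally finite set of atoms, and the renormalized particle densities are exactly the families \eqref{R}.
\end{theorem}

The difference in \eqref{R} is understood through the projection-valued measure of $A_Y$. The implication (a)$\Rightarrow$(b) is clear: take $u_\Delta=e^{i\pi R(\Delta)}$. The implication (b)$\Rightarrow$(c) is proved in Section~\ref{proofB}. Here we prove the remaining assertions.

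\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)} and of the last statement]
First let $A$ be a graded factor representation with $A_Y$ locally Fock. We have $A^+(\varphi)=A_Y^+(\varphi)$ for $\varphi\in L^2(X\setminus Y)$ and $A^+(\varphi)=A_Y^-(\overline\varphi)$ for $\varphi\in L^2(Y)$. So Proposition~\ref{pvm}, applied to $A_Y$, shows that the operators \eqref{R} satisfy \eqref{ren}. If $R'(\Delta)$ also satisfies \eqref{ren}, then $e^{itR'(\Delta)}e^{-itR(\Delta)}\in\mathcal Z=\mathbb C1$. This scalar is a continuous character of $\R$, so $R'(\Delta)$ and $R(\Delta)$ differ by a real constant. The uniqueness of $Y$ follows from (F3).

In the general case, let $\mathfrak Y$ be the Polish space of Borel subsets of $X$ modulo null sets, with local convergence in measure. The operators of the representation $A^z_Y$ are Borel in $z$ (after removing a null set) and norm continuous in $Y$. By \eqref{Z}, the number $(Z_{\Lambda_j}\Omega_z,\Omega_z)$, computed for $A_Y^z$, is a Borel function of $(z,Y)$. By (F1) and (F2), the pairs $(z,Y)$ for which $A^z_Y$ is locally Fock thus form a Borel subset of $\Theta\times\mathfrak Y$. By the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kechris}, we may choose $Y_z$ in (c) to be $\nu$-measurable in $z$.

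Define $R^z(\Delta)$ by \eqref{R} with $Y=Y_z$ and $c(\Delta)=0$. The spaces $\mathcal V_\Delta$ of the representations $A^z_{Y_z}$ form a measurable field, and they are cyclic by Lemma~\ref{ddr}. The operator $e^{itR^z(\Delta)}$ is the identity on $\mathcal V_\Delta$, and \eqref{ren} prescribes its action on monomials in the operators of $A^z$ applied to $\mathcal V_\Delta$. It is therefore measurable in $z$. The operators $R(\Delta):=\int^\oplus R^z(\Delta)\,\nu(dz)$ then satisfy \eqref{ren}.
\end{proof}

\begin{corollary}
A quasi-free representation has a renormalized particle density if and only if \eqref{split} holds for some Borel set $Y$. In the vacuum state, the operators $R(\Delta)-c(\Delta)$ then have the joint distribution of the variables $\gamma(\Delta\setminus Y)-\gamma(\Delta\cap Y)$ under the Pfaffian point process of $A_Y$.
\end{corollary}

\begin{proof}
The representation $A_Y$ is quasi-free. The quantity $\|A_Y^-(\varphi)\Omega\|^2$ equals $(K\varphi,\varphi)$ for $\varphi\in L^2(X\setminus Y)$ and $((1-K)\overline\varphi,\overline\varphi)$ for $\varphi\in L^2(Y)$. By Proposition~\ref{trace} and (F1), $A_Y$ is locally Fock if and only if \eqref{split} holds. Now apply Lemma~\ref{factor} and Theorems~\ref{thmB} and~\ref{thmA}.
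\end{proof}

In particular, the constructions of \cite{LM,AL} exhaust the gauge-invariant quasi-free representations that have a renormalized particle density.

\section{Proof of Theorem~\ref{thmB}}\label{proofB}

It remains to show that (b) implies (c). By a {\it generating sequence} for $D\in\mathcal B_0(X)$ we mean a sequence $(\mathcal P_m)$ of finite Borel partitions of $D$, each refining the preceding one, whose cells generate the Borel $\sigma$-algebra of $D$. Such a sequence always exists, and the indicators of its cells are total in $L^2(D)$.

We first show that a common eigenvector of the operators $u_C$ is a vacuum for some particle-hole transform. We then find such eigenvectors over sets of small measure, and finally pass to all pre-compact sets.\vspace{2mm}

{\it Step 1.} The set $Y$ comes from the following lemma.

\begin{lemma}\label{key}
Let $A$ be a graded factor representation, and let $(\mathcal P_m)$ be a generating sequence for $D\in\mathcal B_0(X)$. For each cell $C$, let $u_C\in\mathcal M_0$ be a unitary satisfying \eqref{sign} with $\Delta=C$. Suppose that a unit vector $\xi$ is an eigenvector of every $u_C$. Then there is a Borel set $Y\subset D$ such that $A_Y^-(\varphi)\xi=0$ for all $\varphi\in L^2(D)$.
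\end{lemma}

\begin{proof}
Multiplying by scalars, we may assume that $u_C\xi=\xi$. The operators $u_C^2$ and $u_Cu_{C'}u_C^*u_{C'}^*$ belong to $\mathcal Z=\mathbb C1$ and fix $\xi$. So the $u_C$ are commuting self-adjoint unitaries.

The form $(A^+(\varphi)A^-(\psi)\xi,\xi)$ defines a positive contraction in $L^2(D)$. By \eqref{sign}, it commutes with every $P_C$, so it is multiplication by a function $k:D\to[0,1]$. Thus, for $\varphi\in L^2(D)$,
\begin{equation}\label{k}
\|A^-(\varphi)\xi\|^2=\int_Dk|\varphi|^2\,d\sigma,\qquad\|A^+(\varphi)\xi\|^2=\int_D(1-k)|\varphi|^2\,d\sigma.
\end{equation}
It suffices to prove that $k$ is the indicator of a set $Y$.

Put
\[
t_C:=A^-(\chi_C)u_C,\qquad T_m:=\sum_{C\in\mathcal P_m}t_C\in\mathcal M_1.
\]
The operator $u_C$ anticommutes with $A^\pm(\chi_C)$, and it commutes with $A^\pm(\psi)$ when $\psi$ vanishes on $C$. Hence $\{t_C,t_{C'}^*\}=\delta_{C,C'}\,\sigma(C)$ for $C,C'\in\mathcal P_m$. It follows that $\{T_m,T_m^*\}=\sigma(D)$, so $\|T_m\|^2\le\sigma(D)$. Let $T\in\mathcal M_1$ be the weak limit of a subsequence of $(T_m)$. Since $u_C\xi=\xi$,
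\begin{equation}\label{Txi}
T\xi=A^-(\chi_D)\xi.
\end{equation}

Let $\mathcal H_m$ be the space of those $\psi\in\mathcal H$ that take a constant value $\psi_C$ on each $C\in\mathcal P_m$. These spaces increase, and their union is dense in $\mathcal H$. For $\psi\in\mathcal H_m$, the CAR give
\begin{equation}\label{anti}
\{T_m,A^-(\psi)\}=0,\qquad\{T_m,A^+(\psi)\}=\sum_{C\in\mathcal P_m}\psi_C\,s_Cu_C,
\end{equation}
where $s_C:=A^+(\chi_C)A^-(\chi_C)-A^-(\chi_C)A^+(\chi_C)$.

Like $u_C$, the operator $s_C$ anticommutes with $A^\pm(\chi_C)$ and commutes with $A^\pm(\psi')$ when $\psi'$ vanishes on $C$. So the sum in \eqref{anti} is an element of $\mathcal M_0$ that commutes with $A^\pm(\psi')$ for all $\psi'\in\mathcal H_m$. By \eqref{k}, its expectation in the vector $\xi$ is $(\psi,h)$, where $h:=(2k-1)\chi_D$.

Keep $\psi$ fixed and let $m\to\infty$ along the subsequence. We find that $\{T,A^+(\psi)\}\in\mathcal Z=\mathbb C1$, and therefore
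\[
\{T,A^-(\psi)\}=0,\qquad\{T,A^+(\psi)\}=(\psi,h).
\]
By continuity, this holds for all $\psi\in\mathcal H$. Thus $S:=T-A^-(h)\in\mathcal M_1$ anticommutes with every $A^\pm(\psi)$, hence with every element of $\mathcal M_1$. In particular, $SS^*+S^*S=0$, and so $T=A^-(h)$. By \eqref{Txi} and \eqref{k},
\[
0=\|A^-(\chi_D-h)\xi\|^2=4\int_Dk(1-k)^2\,d\sigma.
\]
Hence $k\in\{0,1\}$ almost everywhere.
\end{proof}

{\it Step 2.} From now on, $A$ is any representation satisfying (b), and $\Omega=(\Omega_z)$ is as in Subsection~\ref{reps}. Let $\Lambda$ be one of the sets $\Lambda_j$. We will show that, for a.a.\ $z$, there is $Y_z\subset\Lambda$ such that $A^z_{Y_z}$ is Fock over $\Lambda$. Whether $A^z_Y$ is Fock over $\Lambda$ depends only on $Y\cap\Lambda$. So (c) will follow from (F1) by taking the union of these sets over $j$.

Let $G$ be the group of Borel subsets of $\Lambda$ modulo null sets, under symmetric difference. With the metric $\sigma(\Delta\triangle\Delta')$, it is a Polish group. The unitary group of $\mathcal M_0$ is Polish in the strong topology. The pairs $(\Delta,u_\Delta)$ satisfying \eqref{sign} form a closed subgroup $\widetilde G$ of the product of these two groups. By (b), the projection $\widetilde G\to G$ is surjective.

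A continuous surjective homomorphism of Polish groups is open \cite[Theorem~1.2.6]{BK}. Hence, for every $\varepsilon>0$ there is $\delta>0$ such that, whenever $\Delta\subset\Lambda$ and $\sigma(\Delta)<\delta$, we can choose $u_\Delta$ with
\begin{equation}\label{close}
\|u_\Delta\Omega-\Omega\|^2\le\varepsilon/8.
\end{equation}
We fix such $\varepsilon$ and $\delta$.\vspace{2mm}

{\it Step 3.} We now produce the eigenvectors needed in Lemma~\ref{key}.

\begin{lemma}\label{small}
Let $D\subset\Lambda$ be a Borel set with $\sigma(D)<\delta$. There is a measurable function $f_D\ge0$ on $\Theta$, with $\int f_D\,d\nu\le\varepsilon$, that has the following property. For a.a.\ $z$ with $f_D(z)<1$, there are a Borel set $Y\subset D$ and a unit vector $\xi$ in the space $\mathcal V_D$ of the representation $A^z_Y$ such that
\[
|(\Omega_z,\xi)|^2\ge1-f_D(z).
\]
In particular, $A^z_Y$ is Fock over $D$.
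\end{lemma}

\begin{proof}
Let $\mathfrak S$ be the real Hilbert space of square integrable fields $q=(q_z)$ of self-adjoint Hilbert--Schmidt operators in $\mathcal F^z$. Let $p\in\mathfrak S$ be the field of projections onto $\mathbb C\Omega_z$. The unitary $u_\Delta$ is unique up to a factor from $\mathcal Z$, which is a scalar in each fibre. So $q\mapsto u_\Delta qu_\Delta^*$ is a well-defined action of $G$ on $\mathfrak S$ by linear isometries.

The projections onto two unit vectors $\eta,\eta'$ are at squared Hilbert--Schmidt distance $2(1-|(\eta,\eta')|^2)\le2\|\eta-\eta'\|^2$. By \eqref{close}, the orbit of $p$ under the subgroup $\{\Delta\mid\Delta\subset D\}$ lies in the closed ball of radius $\sqrt\varepsilon/2$ around $p$. Let $q$ be the unique element of least norm in the closed convex hull of this orbit. Then $q$ is fixed by the subgroup, and
\[
f_D(z):=4\|q_z-p_z\|_2^2
\]
satisfies $\int f_D\,d\nu\le\varepsilon$.

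Choose a generating sequence for $D$. It has countably many cells. So, for a.a.\ $z$ and all cells $C$, the fibre $u_C^z$ lies in the even algebra of $A^z$, satisfies \eqref{sign} for $A^z$, and commutes with $q_z$.

Suppose also that $f_D(z)<1$, so that $\|q_z-p_z\|<1/2$. By the min-max principle, $q_z$ has exactly one eigenvalue greater than $1/2$, and it is simple. A corresponding unit eigenvector $\xi$ is therefore an eigenvector of every $u_C^z$, and Lemma~\ref{key} provides $Y$. On the orthogonal complement of $\xi$ we have $1-q_z\ge1/2$. Hence
\[
1-|(\Omega_z,\xi)|^2\le4\|(1-q_z)\Omega_z\|^2=4\|(p_z-q_z)\Omega_z\|^2\le f_D(z).
\]
The last assertion follows from (F2).
\end{proof}

{\it Step 4.} Suppose that $\Lambda$ consists of atoms. Choose $D\subset\Lambda$ with $\Lambda\setminus D$ finite and $\sigma(D)<\delta$. We have $\nu\{f_D\ge1\}\le\varepsilon$. By Lemma~\ref{small} and (F1), for all $z$ outside a set of measure at most $\varepsilon$, some $A^z_Y$ is Fock over $\Lambda$. Since $\varepsilon$ is arbitrary, this case is settled.\vspace{2mm}

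{\it Step 5.} Suppose that $\Lambda$ contains no atoms. Fix a generating sequence $(\mathcal P_m)$ for $\Lambda$, ignoring null cells, and let $\mathcal R$ be the countable family of finite unions of cells.

For a given $z$, consider all pairs $(D,Y)$ with $D\in\mathcal R$, $Y\subset D$ and $A^z_Y$ Fock over $D$. If $(D,Y)$ and $(D',Y')$ are two such pairs, then $Y$ and $Y'$ agree almost everywhere on $D\cap D'$, by (F1), (F3) and the absence of atoms. So there is a Borel set $Y_z\subset\Lambda$ such that $Y=Y_z\cap D$, modulo a null set, for every such pair. The set $Y_z$ does not depend on $\varepsilon$. We will not need its measurability in $z$.

For a cell $C$, let $n_C^z:=B^+(e_C)B^-(e_C)$, where $B:=A^z_{Y_z}$ and $e_C:=\sigma(C)^{-1/2}\chi_C$. Put $f_D:=1$ if $\sigma(D)\ge\delta$. For a.a.\ $z$, every $m$, and every union $D$ of cells of $\mathcal P_m$, we have
\begin{equation}\label{void}
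\bigg(\prod_{C\in\mathcal P_m,\ C\subset D}(1-n_C^z)\,\Omega_z,\Omega_z\bigg)\ge1-f_D(z).
\end{equation}
This is trivial if $f_D(z)\ge1$. Otherwise, the product is a projection that fixes the vector $\xi$ of Lemma~\ref{small}, so the left-hand side is at least $|(\Omega_z,\xi)|^2$.

Choose $t\in(0,1)$ with $t\sigma(\Lambda)\le\varepsilon\delta$. Let $D$ be the random set obtained by including each cell of $\mathcal P_m$ independently with probability $t$, and put $g_m(z):=\mathbb E f_D(z)$. By Markov's inequality, $\sigma(D)\ge\delta$ with probability at most $\varepsilon$. Hence $\int g_m\,d\nu\le2\varepsilon$. The expectation of the product in \eqref{void} is
\[
\prod_{C\in\mathcal P_m}(1-tn_C^z)=(1-t)^{M_m^z},\qquad M_m^z:=\sum_{C\in\mathcal P_m}n_C^z.
\]
Therefore, for a.a.\ $z$ and all $m$,
\begin{equation}\label{thin}
\big((1-t)^{M_m^z}\Omega_z,\Omega_z\big)\ge1-g_m(z).
\end{equation}

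The spans of $\{e_C\mid C\in\mathcal P_m\}$ increase and have dense union in $L^2(\Lambda)$. So the $M_m^z$ are partial sums of the series \eqref{rho} for $A^z_{Y_z}$ and a single orthonormal basis of $L^2(\Lambda)$. If $A^z_{Y_z}$ is not Fock over $\Lambda$, then its projection $Z_\Lambda$ vanishes by (F2). The left-hand side of \eqref{thin} then tends to $0$, and $\liminf_mg_m(z)\ge1$. By Fatou's lemma,
\[
\nu\big\{z\mid\textstyle\liminf_mg_m(z)\ge1\big\}\le2\varepsilon.
\]
Since $\varepsilon$ is arbitrary, $A^z_{Y_z}$ is Fock over $\Lambda$ for a.a.\ $z$. This completes the proof of Theorem~\ref{thmB}.\qed

\end{document}
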